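# Sharp compression bounds for Toeplitz-like matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fourier transform turns a Toeplitz-like matrix of displacement rank $\rho$ into a Cauchy-like matrix whose off-diagonal blocks have small numerical rank. Beckermann, Kressner and Wilber bounded these ranks by means of Zolotarev numbers. We determine the largest possible $\epsilon$-rank of such a block up to an additive error $O(\rho)$, uniformly in the size of the matrix, the size and position of the block, and the tolerance $0<\epsilon<1$. The upper bound rests on a Landen transformation for matrices with displacement structure, and the lower bound on an explicit construction. For $\rho=2$, a single Toeplitz matrix attains the bound up to a constant factor in $\epsilon$ and an additive constant.

## 1. Introduction

Let $Z$ be the $n\times n$ cyclic down-shift. A matrix $T$ is Toeplitz-like, with displacement rank $\rho\ge1$, if $\operatorname{rank}(ZT-TZ)\le\rho$. Toeplitz matrices have $\rho=2$. With the unitary Fourier matrix $\mathcal F$, the condition says that $C=\mathcal FT\mathcal F^*$ satisfies
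$$\operatorname{rank}(DC-CD)\le\rho,\qquad D=\operatorname{diag}(e^{2\pi \mathrm ij/n})_{j=0}^{n-1}.\tag{1.1}$$
Superfast solvers such as [7, 16] replace the off-diagonal blocks $C_{JK}$ by low-rank matrices. Their cost is governed by the $\epsilon$-rank of these blocks, where $\operatorname{rank}_\epsilon(X)$ is the number of singular values of $X$ exceeding $\epsilon\|X\|_2$.

Suppose that $K$ lies in a set of $m\geq 2$ consecutive indices, that $J$ has cyclic distance at least $\mathsf{sep}$ from this set, and that $n\ge2(m+\mathsf{sep}-1)$. The main theorem of Beckermann, Kressner and Wilber [3] states that
$$\operatorname{rank}_\epsilon(C_{JK})\le\rho\left\lceil\frac2{\pi^2}\log\Big(4\,\frac{m+\mathsf{sep}-1}{\mathsf{sep}}\Big)\log\frac4\epsilon\right\rceil.\tag{1.2}$$
Their proof encloses the eigenvalues of $D$ indexed by $J$ and $K$ in two arcs. It does not use the spacing of the eigenvalues within the arcs, and it gives no lower bound.

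### 1.1. Main results

Let $\mu(\epsilon)=\log(4/\epsilon)+O(\epsilon^2)$ be the Grötzsch ring function. For any two disjoint cyclic intervals $J,K$, we define a concave function $\mathcal R$ by two explicit integrals and prove that
$$\mathcal R(\rho\mu(\epsilon))-c\rho\ \le\ \max_C\operatorname{rank}_\epsilon(C_{JK})\ \le\ \mathcal R(\rho\mu(\epsilon))+2\rho+2.$$
The maximum is over all $C$ satisfying (1.1), and $c$ is an absolute constant (Theorem 2.1).

For the block columns of the HSS format ($\mathsf{sep}=1$) and $\ell=\rho\mu(\epsilon)\le m$, this gives
$$\operatorname{rank}_\epsilon(C_{JK})\le\frac{2\ell}{\pi^2}\log\frac{4e\,n\sin(\pi m/n)}{\ell}+2\rho+2,\tag{1.3}$$
which is attained up to $O(\rho+\ell^3/m^2)$. In particular, (1.2) is not always of the right order. For $\ell=m/\log m$ it is of order $m$, whereas the worst case is of order $m\log\log m/\log m$. The gain is also visible at practical sizes: for $n=2048$, $m=512$, $\rho=2$ and $\epsilon=10^{-12}$, the bound drops from $90$ to $71$.

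### 1.2. Summary

Section 2 defines $\mathcal R$, states the main theorem and discusses earlier work. Sections 3 and 4 prove the upper and lower bounds. Section 5 derives (1.3) and treats Toeplitz matrices.

Throughout, $c$ and the constants implied by $\lesssim$ and $O(\cdot)$ are absolute, and $c$ may change from line to line. We identify points of the unit circle with their angles, but $|z-w|$ always denotes Euclidean distance.

## 2. Worst-case compressibility of the Cauchy-like matrix $C$

### 2.1. Elliptic integrals and condensers

Let $\mathsf K(k)$ be the complete elliptic integral of the first kind, $k'=\sqrt{1-k^2}$, and $\mu(k)=\frac\pi2\mathsf K(k')/\mathsf K(k)$. For $0<k<1$ we have [1, Ch. 5]
$$\log\frac1k<\mu(k)<\log\frac4k,\qquad \mu\Big(\frac{1-k'}{1+k'}\Big)=2\mu(k),\qquad \frac{d\mu}{dk}=-\frac{\pi^2}{4kk'^2\mathsf K(k)^2}.\tag{2.1}$$
Since $k'\mathsf K(k)$ decreases, $t\mapsto\mu(e^{-t})$ is concave. It vanishes at $t=0$, so $\mu(k_1k_2)\le\mu(k_1)+\mu(k_2)$.

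Write $U^\sigma(z)=\int\log|z-w|\,d\sigma(w)$. Let $E=[b_1,b_2]$ and $F=[b_3,b_4]$ be disjoint arcs of positive length. The complement of $E\cup F$ is conformally equivalent to an annulus $1<|z|<e^M$, which defines $M=M(E,F)$. Let $u$ be the continuous function on the sphere that equals $0$ on $E$, equals $1$ on $F$, and is harmonic elsewhere.

We use two classical facts (see [13] for condensers).

* There are probability measures $\eta_E$ on $E$ and $\eta_F$ on $F$ with
$$U^{\eta_E-\eta_F}=Mu+\text{const}.\tag{2.2}$$
* Put $w(\theta)=\prod_i|\sin\frac{\theta-b_i}2|^{-1/2}$. The signed measure with density $w$ on $E$ and $-w$ on $F$ is a multiple of $\eta_E-\eta_F$. Along each of the two gaps, its potential increases from $E$ to $F$ at the rate $\pi w$. This expresses the Schwarz–Christoffel map of the disk onto a rectangle.

We also change coordinates freely. If a Möbius map $\varphi$ has no pole on the spectra of $A$ and $B$, then $\varphi(A)X-X\varphi(B)$ has the same rank as $AX-XB$.

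### 2.2. The $\epsilon$-ranks of submatrices of $C$

Fix a spacing $h>0$ and arcs $\mathcal A_J=[e_1,e_2]$ and $\mathcal A_K=[e_3,e_4]$, where $e_1<e_2\le e_3<e_4\le e_1+2\pi$. The trigonometric polynomial
$$q(\theta)=-\prod_{i=1}^4\sin\frac{\theta-e_i}2$$
has degree two. It is positive and strictly log-concave inside each arc, and nonpositive elsewhere. Let $\lambda_*^2$ be the smaller of its maxima on the two arcs.

For $0<\lambda<\lambda_*$, the set $\{q\ge\lambda^2\}$ consists of two arcs $E_\lambda=[b_1,b_2]\subset\mathcal A_J$ and $F_\lambda=[b_3,b_4]\subset\mathcal A_K$. Moreover, $q-\lambda^2$ is a multiple of $\prod_i\sin\frac{\theta-b_i}2$. Put
$$N(\lambda)=\frac2{\pi h}\int_{e_1}^{e_2}\arcsin\min\Big\{1,\frac\lambda{\sqrt q}\Big\}\,d\theta,\qquad \Lambda(\lambda)=\frac2h\int_{b_2}^{b_3}\log\frac{\lambda+\sqrt{\lambda^2-q}}{\sqrt{|q|}}\,d\theta .$$
Both functions increase continuously from $0$ on $[0,\lambda_*]$. Define $\mathcal R$ by
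$$\mathcal R(\Lambda(\lambda))=N(\lambda),$$
and set $\mathcal R(\ell)=N(\lambda_*)$ for $\ell\ge\Lambda(\lambda_*)$ and $\mathcal R(\ell)=0$ for $\ell\le0$.

**Theorem 2.1.** *Let $J,K$ be disjoint cyclic intervals in $\{0,\dots,n-1\}$, each with at least two elements. Let $\mathcal A_J,\mathcal A_K$ be the arcs spanned by the corresponding points $e^{2\pi\mathrm ij/n}$, and let $h=2\pi/n$. For all $\rho\ge1$ and $0<\epsilon<1$,*
$$\mathcal R(\rho\mu(\epsilon))-c\rho\ \le\ \max_C\operatorname{rank}_\epsilon(C_{JK})\ \le\ \mathcal R(\rho\mu(\epsilon))+2\rho+2,$$
*where $C$ ranges over the matrices satisfying (1.1).*

The upper bound also covers every submatrix of $C_{JK}$, because setting rows and columns to zero preserves (1.1). The next lemma gives $\mathcal R(\ell)\le\ell/M(\mathcal A_J,\mathcal A_K)$. Up to the additive term, (1.2) is this linear bound combined with the estimate of $M$ in [3].

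Let $\nu$ be the signed measure with density $\pm\frac2{\pi h}\arcsin\min\{1,\lambda/\sqrt q\}$, taken positive on $\mathcal A_J$ and negative on $\mathcal A_K$. We call $\mathcal A_J\setminus E_\lambda$ and $\mathcal A_K\setminus F_\lambda$ the *saturated* parts. There the density is $\pm1/h$.

**Lemma 2.2.** *Let $0<\lambda<\lambda_*$.*

1. *$\nu(\mathcal A_J)=-\nu(\mathcal A_K)=N(\lambda)$. For a suitable constant, $V=U^\nu+\text{const}$ equals $0$ on $E_\lambda$, equals $\Lambda(\lambda)$ on $F_\lambda$, and lies between these values everywhere. Along the rest of the circle it increases from $E_\lambda$ to $F_\lambda$ at the rate $\frac2h\log\frac{\lambda+\sqrt{\lambda^2-q}}{\sqrt{|q|}}$.*
2. *$\mathcal R$ is concave on $[0,\infty)$, and $\mathcal R'(\Lambda(\lambda))=1/M(E_\lambda,F_\lambda)$. The shorter arc has length $hN(\lambda_*)$.*
3. *For $\ell>0$ and any disjoint arcs $E,F$,*
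$$\mathcal R(\ell)\le\frac\ell{M(E,F)}+\frac1h\int_{\mathcal A_J}u\,d\theta+\frac1h\int_{\mathcal A_K}(1-u)\,d\theta,\tag{2.3}$$
*with equality for $(\ell,E,F)=(\Lambda(\lambda),E_\lambda,F_\lambda)$.*
4. *Shortening the arcs by a total length $dh$ lowers $\mathcal R$ by an amount between $0$ and $d$. Replacing $h$ by $\rho h$ replaces $\mathcal R(\ell)$ by $\mathcal R(\rho\ell)/\rho$.*

*Proof.* We have $\nu=\int_0^\lambda\nu_t\,dt$, where $\nu_t$ has density $\pm\frac2{\pi h}(q-t^2)^{-1/2}$ on $E_t$ and $F_t$. By Section 2.1, $\nu_t=N'(t)(\eta_{E_t}-\eta_{F_t})$. Since $E_\lambda\subset E_t$ and $F_\lambda\subset F_t$, integrating the potentials of the $\nu_t$ gives (1), together with $\Lambda'=N'M(E_\lambda,F_\lambda)$. The modulus increases as the arcs shrink, and one arc is fully saturated at $\lambda_*$. This proves (2).

By (2.2) and Fubini's theorem, $\int V\,d(\eta_F-\eta_E)=-M\int u\,d\nu$. That is,
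$$N(\lambda)=\frac1M\int V\,d(\eta_F-\eta_E)+\int_{\mathcal A_J}u\,d|\nu|+\int_{\mathcal A_K}(1-u)\,d|\nu|.$$
Now (3) follows from $0\le V\le\Lambda$ and $|\nu|\le d\theta/h$. For $\ell\ge\Lambda(\lambda_*)$, let $\lambda\to\lambda_*$.

Thus $\mathcal R(\ell)$ is the smaller of $N(\lambda_*)$ and the infimum over $E,F$ of the right side of (2.3). This gives the first claim in (4). The second is clear from the definitions. ∎

### 2.3. Related results

The bound (1.2) comes from the inequality $\sigma_{k\rho+1}(X)\le Z_k\|X\|_2$ of Beckermann and Townsend [4], where $Z_k$ is a Zolotarev number. The same inequality is applied to prolate matrices in [8, 9].

Beckermann and Gryson [2] obtained $n$th-root asymptotics for Zolotarev numbers of discrete sets from a constrained energy problem of the type introduced by Rakhmanov [12]. Our $\nu$ solves such a problem, and its representation as a superposition of equilibrium measures follows [2, 6]. Such asymptotics cannot give a bounded additive error.

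Even exact discrete Zolotarev numbers would not suffice when $\rho>1$. By the case $\rho=1$ of Theorem 2.1, the inequality of [4] gives at best $\rho\,\mathcal R(\mu(\epsilon))-c\rho$. In the setting of (1.3), $\rho\,\mathcal R(\mu(\epsilon))$ exceeds $\mathcal R(\rho\mu(\epsilon))$ by about $\frac2{\pi^2}\ell\log\rho$.

Two recent results concern particular operators. Kulikov and Dam Larsen [10] found the analogous order $\log\frac1\epsilon\,\log\big(m/\log\frac1\epsilon\big)$ for time-frequency localization operators with time-bandwidth product $m$. Shah and Urschel [14] determined the exponential rate of the condition number of square contiguous Fourier submatrices. Their maximal exponent $2Gn/\pi$, with $G$ Catalan's constant, equals our $\Lambda(\lambda_*)/2$ for two half circles.

## 3. Bounding the $\epsilon$-rank from above

The following bound allows eigenvalues outside $E$ and $F$ and charges each of them only its harmonic measure.

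**Theorem 3.1.** *Let $A$ and $B$ be unitary, with spectra in disjoint arcs $\mathcal A_J$ and $\mathcal A_K$, and let $\operatorname{rank}(AX-XB)\le\rho$. For any arcs $E\subset\mathcal A_J$ and $F\subset\mathcal A_K$,*
$$\operatorname{rank}_\epsilon(X)\le\frac{\rho\mu(\epsilon)}{M(E,F)}+\operatorname{tr}u(A)+\operatorname{tr}\big(I-u(B)\big)+2\rho.$$

### 3.1. A Landen transformation

For a Hermitian matrix $H$ and an interval $\mathcal I=[s,t]$, let $n(H,\mathcal I)$ count the eigenvalues outside $\mathcal I$. This is the number of negative eigenvalues of $f(H)$, where $f(x)=(x-s)(t-x)$. If $\widetilde H$ is the compression of $H$ to a subspace, then $f(\widetilde H)$ dominates the compression of $f(H)$. In particular, compression does not increase $n(H,\mathcal I)$.

**Lemma 3.2.** *Let $A,B,X$ be of order $N$, with $A$ positive definite, $B$ negative definite, $\operatorname{rank}(AX-XB)\le\rho$ and $\operatorname{cond}(X)<1/\epsilon$. Then there are $\widehat A,\widehat B,\widehat X$ of order $\widehat N\in[2N-\rho,2N]$ that satisfy the same hypotheses, with the same $\rho$ and with $\widehat\epsilon$ given by $\mu(\widehat\epsilon)=2\mu(\epsilon)$. Moreover, for all closed intervals $\mathcal I\subset[0,\infty)$,*
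$$n(\widehat A,\mathcal I)\le2n(A,\mathcal I)+\rho,\qquad n(\widehat B,-\mathcal I)\le2n(B,-\mathcal I).$$

*Proof.* Scale $X$ so that its singular values lie in $(1,1/\epsilon)$. Put $\Delta=AX-XB$, $S=(X^*X-I)^{1/2}$ and $S_*=(XX^*-I)^{1/2}$, so that $SX^*=X^*S_*$. Define
$$A_1=S^{-1}(X^*AX-B)S^{-1},\qquad B_1=S_*^{-1}(XBX^*-A)S_*^{-1},\qquad Y=\begin{bmatrix}X&S_*\\S&X^*\end{bmatrix}.$$
Then $A_1$ is positive definite and $B_1$ is negative definite.

The matrix $Y$ is the hyperbolic counterpart of the Halmos dilation. Its singular values are $\sigma\pm\sqrt{\sigma^2-1}$, where $\sigma$ runs through those of $X$. Hence $\operatorname{cond}(Y)<(1+\epsilon')/(1-\epsilon')$, which equals $1/\widehat\epsilon$ by (2.1). Multiplying out the four blocks gives
$$(A\oplus A_1)Y-Y(B\oplus B_1)=\begin{bmatrix}I\\S^{-1}X^*\end{bmatrix}\Delta\begin{bmatrix}I&X^*S_*^{-1}\end{bmatrix}+\begin{bmatrix}0&0\\0&S^{-1}\Delta^*S_*^{-1}\end{bmatrix}.\tag{3.1}$$

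Let $\mathcal S=\mathbb C^N\oplus S_*\ker\Delta^*$. Let $\widehat X:\mathcal S\to Y\mathcal S$ be the restriction of $Y$, so that $\operatorname{cond}(\widehat X)\le\operatorname{cond}(Y)$. Let $\widehat B$ be the compression of $B\oplus B_1$ to $\mathcal S$, and let $\widehat A$ be the compression of $A\oplus A_1$ to $Y\mathcal S$.

The last term of (3.1) vanishes on $\mathcal S$. So (3.1) maps $\mathcal S$ into
$$\mathcal G=\{(g,S^{-1}X^*g):g\in\operatorname{ran}\Delta\}.$$
The matrix $Y$ also maps $\mathcal S^\perp=0\oplus S_*^{-1}\operatorname{ran}\Delta$ into $\mathcal G$. Therefore $(A\oplus A_1)Yv-Y\widehat Bv\in\mathcal G$ for all $v\in\mathcal S$. Projecting onto $Y\mathcal S$ shows that $\operatorname{rank}(\widehat A\widehat X-\widehat X\widehat B)\le\dim\mathcal G\le\rho$.

It remains to count eigenvalues, and we may assume $\mathcal I=[s,t]$. For $v\in\ker\Delta$ we have $XBv=AXv$ and, by (3.1), $A_1Sv=SBv$. Checking the monomials $1,x,x^2$ gives
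$$\langle f(A_1)Sv,Sv\rangle=\langle f(A)Xv,Xv\rangle-\langle f(B)v,v\rangle .$$
Since $f(B)\le0$, the form $f(A_1)$ has at most $n(A,\mathcal I)$ negative squares on $S\ker\Delta$. This subspace has codimension at most $\rho$, so $n(A_1,\mathcal I)\le n(A,\mathcal I)+\rho$. This proves the first inequality.

In the same way, for $v\in\ker\Delta^*$ and any quadratic $f$,
$$\langle f(B_1)S_*v,S_*v\rangle=\langle f(B)X^*v,X^*v\rangle-\langle f(A)v,v\rangle .$$
So the compression $\widetilde B_1$ of $B_1$ to $S_*\ker\Delta^*$ satisfies $n(\widetilde B_1,-\mathcal I)\le n(B,-\mathcal I)$. As $\widehat B=B\oplus\widetilde B_1$, the second inequality follows. ∎

### 3.2. Proof of the upper bounds

The idea is to apply a crude determinant estimate after many Landen steps, which makes its loss negligible.

*Proof of Theorem 3.1.* Map the circle to the real line, sending a point of each gap between $\mathcal A_J$ and $\mathcal A_K$ to $0$ and $\infty$. We may then assume that $A$ is positive definite, $B$ is negative definite, $E\subset(0,\infty)$ and $F\subset(-\infty,0)$.

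Put $\Omega=\operatorname{tr}u(A)+\operatorname{tr}(I-u(B))$. As $u$ is monotone along the gaps, the sets $\mathcal I_y=\{x\ge0:u(x)\le y\}$ are intervals, and
$$\operatorname{tr}u(A)=\int_0^1n(A,\mathcal I_y)\,dy.$$
A similar formula holds for $B$. Consequently compression does not increase $\Omega$, and Lemma 3.2 gives $\widehat\Omega\le2\Omega+\rho$.

Let $N=\operatorname{rank}_\epsilon(X)$, which we may assume positive. Compress $A$, $B$ and $X$ to the leading $N$ left and right singular vectors of $X$. This replaces $AX-XB$ by its compression, so we may assume that $X$ has order $N$ and $\operatorname{cond}(X)<1/\epsilon$.

After $j$ applications of Lemma 3.2 we obtain $A_j,B_j,X_j$ of order $N_j\le2^jN$, with
$$N_j-\Omega_j-2\rho\ge2^j(N-\Omega-2\rho),\qquad\log\operatorname{cond}(X_j)\le2^j\mu(\epsilon).$$

Fix $t>0$. For $x\in E$ and $y\in F$, put
$$\varphi(s)=\frac{s-y-\mathrm it}{s-x-\mathrm it},\qquad W=\varphi(A_j)X_j\varphi(B_j)^{-1}X_j^{-1}.$$
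Then $W-I$ has rank at most $\rho$, so at most $\rho$ eigenvalues of $W$ differ from $1$. Also $|\varphi|$ and $1/|\varphi|$ are bounded on $\mathbb R$, uniformly in $x$ and $y$. Hence
$$\log|\det W|\le\rho\,2^j\mu(\epsilon)+\gamma_t,$$
with $\gamma_t$ independent of $j,x,y$.

Average this over $x$ and $y$ with respect to $\eta_E$ and $\eta_F$. Since $\det W=\det\varphi(A_j)/\det\varphi(B_j)$, formula (2.2) turns the left side into
$$M\big(\operatorname{tr}u(B_j-\mathrm itI)-\operatorname{tr}u(A_j-\mathrm itI)\big)\ge M(N_j-\Omega_j-2N_j\delta_t),$$
where $\delta_t=\sup_{s\in\mathbb R}|u(s-\mathrm it)-u(s)|$. Divide by $2^j$ and let $j\to\infty$ to get
$$M(N-\Omega-2\rho-2N\delta_t)\le\rho\mu(\epsilon).$$
Finally, $\delta_t\to0$ as $t\to0$, because $u$ is continuous on the sphere. ∎

*Proof of the upper bound in Theorem 2.1.* If $\rho\mu(\epsilon)\ge\Lambda(\lambda_*)$, use $\min\{|J|,|K|\}=N(\lambda_*)+1$.

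Otherwise choose $\lambda$ with $\Lambda(\lambda)=\rho\mu(\epsilon)$. Apply Theorem 3.1 to $C_{JK}$ and the corresponding diagonal blocks of $D$, with the arcs $E_\lambda$ and $F_\lambda$. By monotonicity of $u$ along the gaps, the two traces exceed the two integral terms in (2.3) by at most
$$u(e_1)+u(e_2)+(1-u(e_3))+(1-u(e_4))\le2.$$
The case of equality in (2.3) completes the proof. ∎

## 4. Cauchy-like matrices that attain the bound

It suffices to treat displacement rank one on a general grid.

**Proposition 4.1.** *There is an absolute integer $d_0$ with the following property. Suppose that the lengths of $\mathcal A_J$ and $\mathcal A_K$ are multiples of $h$, and that both gaps between them have length at least $d_0h$. Let $A$ and $B$ be diagonal matrices listing the grid points of spacing $h$ on the two arcs, endpoints included. Then for every $0<\epsilon<1$ there is an $X$ with $\operatorname{rank}(AX-XB)\le1$ and $\operatorname{rank}_\epsilon(X)\ge\mathcal R(\mu(\epsilon))-c$.*

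*Proof of the lower bound in Theorem 2.1.* Remove $d_0\rho$ indices from each end of $J$ and $K$. Let $J_0$ and $K_0$ be longest progressions of step $\rho$ in what remains. If either has fewer than two elements, then $\mathcal R\lesssim\rho$ and there is nothing to prove.

Otherwise, Proposition 4.1 and Lemma 2.2(4) give a matrix $X$ on $J_0\times K_0$ with $\operatorname{rank}_\epsilon(X)\ge\mathcal R(\rho\mu(\epsilon))/\rho-c$. Let $C$ contain a copy of $X$ on $(J_0+i)\times(K_0+i)$ for each $0\le i<\rho$, and zeros elsewhere. Each copy has displacement rank at most one, and $\operatorname{rank}_\epsilon(C_{JK})=\rho\operatorname{rank}_\epsilon(X)$. ∎

The rest of this section proves Proposition 4.1. Fix $\lambda<\lambda_*$ such that $N=N(\lambda)$ is a positive integer, and drop $\lambda$ from the notation. The measure $d\theta/h-|\nu|$ has positive integer mass on each arc and is carried by $E\cup F$. So $E$ and $F$ have length at least $h$. The implied constants in Sections 4.1 and 4.2 do not depend on $d_0$, once it is large enough.

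### 4.1. A rational function

Choose a Möbius map $x=x(z)$ of the disk onto the upper half-plane that takes $E$ to $[1,\delta]$ and $F$ to $[-\delta,-1]$. We regard functions of $z$ as functions of $x$, and conversely. Put
$$g=\frac{(x+1)(x+\delta)}{(x-1)(\delta-x)},\qquad\tau=\min_Eg=\Big(\frac{\sqrt\delta+1}{\sqrt\delta-1}\Big)^2\ge\frac\delta{\delta-1}.$$
The pair $E,F$ is Möbius equivalent to the real sets $[-1,1]$ and $\{|x|\ge\tau\}$, so $M=\mu(1/\tau)$.

**Lemma 4.2.** *Let $\Gamma=\lambda^2/|q-\lambda^2|$. Then $\Gamma\le25\tau^4(g-1)$ on $E$, and $\Gamma\le100\tau^4\max\{1,|g|\}$ on $\mathcal A_J\setminus E$.*

*Proof.* The factorization of $q-\lambda^2$ gives, for real $x$,
$$\Gamma=\frac{|L(x)|^4}{|x^2-1|\,|x^2-\delta^2|},$$
where $L$ is a complex affine function. In the gaps between $\mathcal A_J$ and $\mathcal A_K$ we have $\Gamma\le1$. So there are real points $|t_1|<1$ and $|t_2|>\delta$ with $|L(t_1)|\le\sqrt\delta$ and $|L(t_2)|\le|t_2|$.

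As $|t_2-t_1|\ge|t_2|/\tau$, linear interpolation yields $|L(x)|\le\tau(3\sqrt\delta+|x|)$ for $|x|\le\delta$. Hence
$$\Gamma\le\frac{100\tau^4(x^2+\delta)^2}{|x^2-1|\,|x^2-\delta^2|}=25\tau^4\,\frac{(g-1)^2}{|g|}.$$
The substitution $x\mapsto\delta/x$ preserves $E$, $F$ and $g$, so this holds for all real $x$.

Both claims follow wherever $|g|\ge1$. As we move away from $E$ inside $\mathcal A_J$, the function $\Gamma$ decreases, while $|g|$ starts at $\infty$. A point with $|g|<1$ is therefore preceded by one with $|g|=1$, which proves the remaining case. ∎

Let $\Phi(\theta)=\nu([e_1,\theta])$. Adding a constant to $\mathrm i\int\log(1-ze^{-\mathrm i\theta})\,d\nu(\theta)$ gives an analytic function $\vartheta$ in the disk with boundary values $\pi\Phi+\mathrm iV$. Define $k$ by $\mu(k)=\Lambda$, and put
$$\mathcal Z=\operatorname{cd}\big(2\mathsf K(k)\vartheta/\pi,\,k\big).$$
We use standard properties of the Jacobi functions [11, Ch. 22]. Since $0<V<\Lambda$ in the open disk, $\mathcal Z$ has no zeros or poles there. Moreover,
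$$|\mathcal Z|\ge|\cos\pi\Phi|\ \text{ on }E,\qquad|\mathcal Z|\ge\tfrac13\sinh V\ \text{ in the disk}.\tag{4.1}$$
The first inequality holds because the Jacobi amplitude is concave on $[0,\mathsf K]$. For the second, use
$$|\operatorname{sn}(a+\mathrm iv)|^2=\frac{\operatorname{sn}^2a+t^2}{1+k^2t^2\operatorname{sn}^2a}\ge\frac{t^2}{1+k^2t^2},\qquad t=\operatorname{sc}(v,k')\ge\sinh v,$$
with $v=2\mathsf KV/\pi\ge V$, and note that $k\sinh V\le2$ by (2.1).

Let $r$ be a rational function of degree $N$ whose zeros and poles are the points of $\mathcal A_J$ and $\mathcal A_K$, respectively, at which $\Phi\in\mathbb Z+\frac12$. For $|z|<1$, put
$$D_E=\frac{2|z-b_1|\,|z-b_2|}{|b_1-b_2|\,(1-|z|^2)}=\frac{|x-1|\,|x-\delta|}{(\delta-1)\operatorname{Im}x}\ge1,$$
and define $D_F$ in the same way. Then $|g|=D_F/D_E$.

**Lemma 4.3.** *One can normalize $r$ so that $\Psi=r/\mathcal Z$ satisfies*
$$\big|\log|\Psi|\big|\le\big|\log|g|\big|\ \text{ on }E\cup F,\qquad\big|\log|\Psi|\big|\le4\log\big(2\max\{D_E,D_F\}\big)\ \text{ in the disk}.$$

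*Proof.* After multiplication by a unimodular constant, $\arg r=-\pi\lfloor\Phi+\frac12\rfloor$ on the circle. A continuous branch of $\arg\mathcal Z$ lies in $[-(j+1)\pi,-j\pi]$ whenever $j\pi\le\operatorname{Re}\vartheta\le(j+1)\pi$. On $E\cup F$, the function $\mathcal Z$ is real and has the sign of $\cos\pi\Phi$.

Thus $\arg\Psi$ is a bounded harmonic function. Its boundary values $\pi\chi$ satisfy $|\chi|\le1$, and $\chi=0$ on $E\cup F$. After multiplying $r$ by a positive constant, we have
$$\log\Psi(x)=\int_{-1}^1\frac{\chi(t)\,dt}{t-x}+\int_{|t|>\delta}\chi(t)\Big(\frac1{t-x}-\frac1t\Big)dt .$$
So $\big|\log|\Psi(x)|\big|$ is at most the total variation of $\log|t-x|$ on $|t|\le1$ plus that of $\log|1-sx|$ on $|s|\le1/\delta$.

On $E\cup F$ these two variations add up to $\big|\log|g|\big|$. For $\operatorname{Im}x>0$, each is at most
$$2\log\frac{(1+|x|)(\delta+|x|)}{\delta\operatorname{Im}x}\le2\log\big(2\max\{D_E,D_F\}\big).\qquad∎$$

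### 4.2. Alternation on the grid

We choose $N+1$ *nodes* on each arc, starting from the points at which $\Phi=0,1,\dots,N$. These points are at least $h$ apart.

* A point within arc length $d_0h$ of an endpoint of $E$ or $F$ is kept and called *exceptional*. There are at most $4(2d_0+1)$ of them.
* Any other point in a saturated part is already a grid point, and is kept.
* Any remaining point lies in a grid interval $\mathcal I\subset E\cup F$, and $|\nu|(\mathcal I)<1$. We move it to an endpoint of $\mathcal I$ in such a way that $\Phi$ changes by at most $|\nu|(\mathcal I)/2$.

The non-exceptional nodes, called *regular*, are grid points. The nodes on $\mathcal A_J$ strictly interlace the zeros of $r$, and those on $\mathcal A_K$ strictly interlace its poles.

**Lemma 4.4.** *There is an absolute integer $c_1$ such that, if $d_0$ is large enough,*
$$|rg^{203}|\ge\tau^{-c_1}\ \text{ at regular nodes in }\mathcal A_J,\qquad|rg^{203}|\le\tau^{c_1}/k\ \text{ at regular nodes in }\mathcal A_K.$$

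*Proof.* Exchanging the arcs replaces $V,g,\mathcal Z,r$ by $\Lambda-V,\ 1/g,\ \pm1/(k\mathcal Z),\ \pm1/(kr)$. So it suffices to consider a regular node $p\in\mathcal A_J$.

*Case 1: $p\in E$.* On the grid interval $\mathcal I$ used to define $p$, each of the four factors of $q-\lambda^2$ varies by at most a factor of $2$. By (4.1) and the formula for the density of $\nu$,
$$|\mathcal Z(p)|^{-2}\le\cos^{-2}\big(\tfrac\pi2\nu(\mathcal I)\big)\le1+\max_{\mathcal I}\Gamma\le1+16\,\Gamma(p).$$
By Lemma 4.2 and Bernoulli's inequality, this is at most $1+400\tau^4(g(p)-1)\le g(p)^{404}$. Lemma 4.3 now gives $|r(p)|\ge g(p)^{-203}$.

*Case 2: $p\notin E$.* Let $dh$ be the distance from $p$ to $E$ along $\mathcal A_J$, so that $d\ge d_0$. Put $G=\max\{1,|g(p)|\}$ and $z=e^{-h}p$. For $w$ on the circle,
$$|z-w|^2=e^{-h}\big(|p-w|^2+4\sinh^2(h/2)\big).$$
This identity has three consequences.

First, the zeros of $r$ are at least $h$ apart and at least $h/2$ from $p$. Since $r$ has equally many zeros and poles, we get $|r(z)|\lesssim|r(p)|$.

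Second,
$$V(z)-V(p)=\frac12\int\log\Big(1+\frac{4\sinh^2(h/2)}{|p-w|^2}\Big)d\nu(w)\ge\frac{\log2}2-O(1/d_0).$$
Here the positive term comes from a saturated interval of length $h$ next to $p$, and the negative term from $\mathcal A_K$. By (4.1), $|\mathcal Z(z)|\gtrsim e^{V(p)}$.

Third, $|g(z)|$ is comparable to $|g(p)|$, and $D_E(z)\lesssim d^2$ because $|b_1-b_2|\gtrsim h$. Hence $D_F(z)\lesssim d^2G$ and $|g(p)|\gtrsim d^{-2}$.

Together with Lemma 4.3, these estimates give
$$\log|r(p)|\ge V(p)-8\log d-4\log G-c.\tag{4.2}$$

Next we bound $V(p)$. By Lemma 2.2(1), the slope of $V$ between $E$ and $p$ is $\frac2h\operatorname{artanh}\Gamma^{-1/2}\ge\frac2h\Gamma^{-1/2}$. Each factor $|\sin\frac{\theta-b_i}2|$ is concave there, so $\Gamma\le16\,\Gamma(p)$ on the half of this arc next to $p$. By Lemma 4.2,
$$V(p)\ge\frac d{4\sqrt{\Gamma(p)}}\ge\frac d{40\,\tau^2\sqrt G}.\tag{4.3}$$

Let $d_0$ be large. If $G\ge\sqrt d$, then $G=|g(p)|$, and (4.2) gives $|rg^{203}|(p)\ge1$. If $G<\sqrt d$, then (4.2) and $|g(p)|\gtrsim d^{-2}$ give
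$$\log|rg^{203}|(p)\ge V(p)-417\log d.$$
When $\tau\le d^{1/8}$, the right side is nonnegative, since $V(p)\ge\sqrt d/40$ by (4.3). When $\tau>d^{1/8}$, it is at least $-c_1\log\tau$ with $c_1=8\cdot417$. ∎

### 4.3. Construction of the matrix

**Lemma 4.5.** *Let $x_i,y_j$ be distinct complex numbers, $P_1(z)=\prod(z-x_i)$ and $P_2(z)=\prod(z-y_j)$. Let $\Xi_1,\Xi_2$ be polynomials with $\Xi_1(y_j)\ne0$ and $\Xi_2(x_i)\ne0$, and put*
$$\alpha_i=\frac{P_2\,\Xi_1}{P_1'\,\Xi_2}(x_i),\qquad\beta_j=\frac{P_1\,\Xi_2}{P_2'\,\Xi_1}(y_j).$$
*For a polynomial $\psi$ with $\deg(\psi\,\Xi_l)<\deg P_l$ for $l=1,2$, put $v_j=(\psi\,\Xi_2/P_2')(y_j)$ and $w_i=(\psi\,\Xi_1/P_1')(x_i)$. Then $\psi\mapsto v$ is injective, and*
$$w_i=\alpha_i\sum_j\frac{v_j}{x_i-y_j},\qquad v_j=\beta_j\sum_i\frac{w_i}{y_j-x_i}.$$

*Proof.* Expand $\psi\,\Xi_2/P_2$ and $\psi\,\Xi_1/P_1$ in partial fractions. ∎

*Proof of Proposition 4.1.* Take $N=\lfloor\mathcal R(\mu(\epsilon))\rfloor-2c_1-1$, which we may assume to be large. Map the circle to the real line so that both arcs become bounded intervals. Let $x_i$ and $y_j$ be the nodes on $\mathcal A_J$ and $\mathcal A_K$.

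Write $r=f_1/f_2$ and $g^{203}=\Xi_2/\Xi_1$ in lowest terms, so that $\deg f_l=N$ and $\deg\Xi_l=406$. With $\alpha_i,\beta_j$ from Lemma 4.5, define
$$X_{ij}=\frac{|\alpha_i\beta_j|^{1/2}}{x_i-y_j}$$
at the regular nodes. Extend $X$ by zero to the other grid points. Its displacement rank is one.

Consider polynomials $\psi$ of degree at most $N-406$ that vanish at all exceptional nodes. They form a space of dimension at least $N-c$. At the regular nodes, where $\alpha_i,\beta_j\neq0$, put $\tilde v_j=v_j/|\beta_j|^{1/2}$ and $\tilde w_i=w_i/|\alpha_i|^{1/2}$. Lemma 4.5 gives $\|X\tilde v\|=\|\tilde w\|$ and $\|X^T\tilde w\|=\|\tilde v\|$. Hence $X$ has at least $N-c$ singular values that are at least $1/\|X\|_2$.

To bound $\|X\|_2$, put $s_i=|f_2/P_2|(x_i)$ and $t_j=|f_1/P_1|(y_j)$. By interlacing, all terms in the partial fraction expansion of $f_1/P_1$ at $y_j$ have the same argument. With Lemma 4.4, this gives
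$$\sum_{i\text{ regular}}\frac{|\alpha_i|\,s_i}{|x_i-y_j|}\le\tau^{c_1}\sum_i\frac{|f_1(x_i)|}{|P_1'(x_i)|\,|x_i-y_j|}=\tau^{c_1}t_j.$$
In the same way,
$$\sum_{j\text{ regular}}\frac{|\beta_j|\,t_j}{|x_i-y_j|}\le\frac{\tau^{c_1}}k\,s_i.$$
The Schur test yields $\|X\|_2^2\le\tau^{2c_1}/k$. So at least $N-c$ singular values are at least $k\tau^{-2c_1}\|X\|_2$.

Finally, concavity gives $\mathcal R(\mu(\epsilon))\le N+(\mu(\epsilon)-\Lambda)/M$. By the choice of $N$ and the subadditivity of $\mu$,
$$\mu(\epsilon)>\Lambda+2c_1M=\mu(k)+2c_1\mu(1/\tau)\ge\mu(k\tau^{-2c_1}).$$
Thus $\epsilon<k\tau^{-2c_1}$, and $\operatorname{rank}_\epsilon(X)\ge N-c$. ∎

## 5. HSS columns and Toeplitz matrices

### 5.1. A closed formula for HSS columns

**Corollary 5.1.** *Let $K$ consist of $m$ consecutive indices, $2\le m\le n/2$, and let $J$ be its complement. If $\ell=\rho\mu(\epsilon)\le m$, then (1.3) holds for every $C$ satisfying (1.1). Some such $C$ attains it up to $O(\rho+\ell^3/m^2)$.*

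*Proof.* Extend both arcs by $h/2$ at each end. This raises $\mathcal R$ by at most $2$. After a rotation and a rescaling of $q$ and $\lambda$, we have $q=(\cos\theta-\cos\theta_0)^2$ with $\theta_0=\pi m/n$.

One gap between $E_\lambda$ and $F_\lambda$ is $(a,b)$, where $\cos a=\cos\theta_0+\lambda$ and $\cos b=\cos\theta_0-\lambda$. Put $s=\sin\frac{a+b}2$ and $k=s^{-1}\sin\frac{b-a}2$. As $\lambda$ grows, $s$ is nonincreasing and $k$ increases from $0$ to $1$. Trigonometric identities and the standard reduction to Legendre form give
$$\lambda=ks^2,\qquad\frac{\sin^2\theta_0}{1+k^2}\le s^2\le\sin^2\theta_0,\qquad\frac{d\Lambda}{d\lambda}=\frac{n\kappa}s,\qquad\mathcal R'(\Lambda)=\frac2{\pi^2}\mu(k).$$
Here $\kappa=2\mathsf K(k)/\pi$ is the reciprocal of the arithmetic-geometric mean of $1$ and $k'$, so $1\le\kappa\le k'^{-1/2}$.

It follows that $d\Lambda/dk\le n\kappa\sin\theta_0$. By (2.1), $\frac d{dk}4e^{-\mu(k)}\ge(k'\kappa)^{-2}\ge\kappa$. In the other direction, $\Lambda\ge n\lambda/\sin\theta_0$. Therefore
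$$\frac k{1+k^2}\le\frac\Lambda{n\sin\theta_0}\le4e^{-\mu(k)}.$$
Since $n\sin\theta_0\ge2m$, the left inequality gives $\Lambda(\lambda_*)\ge m$ and $k\le\Lambda/m$. With $\mu(k)=\log(4/k)+O(k^2)$, we obtain
$$0\le\frac2{\pi^2}\log\frac{4n\sin\theta_0}\Lambda-\mathcal R'(\Lambda)\lesssim\frac{\Lambda^2}{m^2}.$$
Integrate from $0$ to $\ell$ and apply Theorem 2.1. ∎

### 5.2. Toeplitz matrices

The matrices constructed in Section 4 are Toeplitz-like. At the price of a constant factor in $\epsilon$, one Toeplitz matrix works for all blocks and all tolerances.

**Theorem 5.2.** *Let $n$ be even, and let $T$ be the Toeplitz matrix with ones on the $(n/2)$th subdiagonal and zeros elsewhere. In the setting of Theorem 2.1, the matrix $C=\mathcal FT\mathcal F^*$ satisfies*
$$\operatorname{rank}_\epsilon(C_{JK})\ge\mathcal R(2\mu(\epsilon)-c)-c.$$

The proof passes to a complementary measure, as in the duality of discrete orthogonal polynomials [5], and discretizes it at barycenters, as in [15].

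**Lemma 5.3.** *Let $\sigma$ be a positive measure of integer mass with a concave density on an arc. Cut the arc into cells of unit mass, and let $\Xi$ be the monic polynomial with a zero at the angular barycenter of each cell. Then $|\Xi|\lesssim e^{U^\sigma}$ on the circle, and $|\Xi|\ge e^{U^\sigma}$ on the part of the circle outside the arc.*

*Proof.* Consider the contribution of a cell $\mathcal I$ to $\log|\Xi(z)|-U^\sigma(z)$. If $z\notin\mathcal I$, it is nonnegative by Jensen's inequality. It is always $O(1)$, because the density on $\mathcal I$ is at most $2/|\mathcal I|$. By Taylor's formula it is also $O(|\mathcal I|^2/\operatorname{dist}(z,\mathcal I)^2)$.

Follow the shortest path along the circle from $z$ to $\mathcal I$. Suppose it crosses $a$ consecutive whole cells, of total length $L$, just before reaching $\mathcal I$. Let $b\ge1$ count the cells from $\mathcal I$ onward to the end of the arc.

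If $a\ge1$, the density is at least $a/L$ somewhere on the crossed cells. If it is at least $a/(2L)$ on entering $\mathcal I$, then $|\mathcal I|/L\le4/a$. Otherwise, by concavity, its slope from there on is at most $-a/(2L^2)$, and so $b\le4L^2/(a|\mathcal I|^2)$. In both cases,
$$|\mathcal I|^2/L^2\le16/a^2+4/(ab).$$

The cells fall into at most four families, according to the direction of the path and whether it leaves the arc. Within a family, $a+b$ is constant and the values of $a$ are distinct. The contributions therefore have a bounded sum. ∎

*Proof of Theorem 5.2.* We have $\|C\|_2=1$ and, for $j\ne k$,
$$C_{jk}=\frac{(-1)^j}n\,\frac{1-(-1)^{j-k}}{1-e^{2\pi\mathrm i(j-k)/n}}.$$
We may assume that $|J|$ and $|K|$ are large. Remove two indices from each end of $J$ and $K$. In what remains, choose maximal progressions $J_0,K_0$ of step $2$ and of opposite parity, with nodes $x_i,y_j$ on the circle.

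Up to unimodular diagonal factors, $C_{JK}$ contains the direct sum of two copies of $\frac2nY$, where $Y_{ij}=1/(x_i-y_j)$. They sit on $J_0\times K_0$ and $(J_0+1)\times(K_0+1)$. In particular, $\|Y\|_2\le n/2$.

Apply Section 2.2 with spacing $h=4\pi/n$ to the arcs made of cells of length $h$ centered at the nodes. Take $\lambda<\lambda_*$ such that $N=N(\lambda)$ is a positive integer.

The node polynomials $P_1,P_2$ are the polynomials of Lemma 5.3 for $d\theta/h$ on the two arcs. The measure $d\theta/h-|\nu|$ has density $\frac2{\pi h}\arccos(\lambda/\sqrt q)$ on $E$ and $F$, which is concave because $q^{-1/2}$ is convex. Let $\Xi_1,\Xi_2$ be the polynomials of Lemma 5.3 for its two parts. Then $\deg\Xi_l=\deg P_l-N$.

Jensen's inequality on the cells not containing $x_i$ shows that $h|P_1'(x_i)|$ is at least the exponential of the potential of $d\theta/h$ on its arc. The same holds for $h|P_2'(y_j)|$. With Lemma 5.3, the weights of Lemma 4.5 therefore satisfy
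$$|\alpha_i|\lesssim h\,e^{-U^\nu(x_i)},\qquad|\beta_j|\lesssim h\,e^{U^\nu(y_j)}.$$
So $|\alpha_i\beta_j|\lesssim h^2e^\Lambda$ for all $i,j$.

Lemma 4.5 now gives $\|v\|\lesssim e^\Lambda\|\frac2nYv\|$ on a space of dimension $N$. Hence $C_{JK}$ has $2N$ singular values $\gtrsim e^{-\Lambda}$. Take the largest admissible $N$ with $\Lambda\le\mu(\epsilon)-c$, and apply Lemma 2.2(4). If there is no such $N$, the claim is trivial. ∎

## 6. Conclusions

The worst-case $\epsilon$-rank of an off-diagonal block of a transformed Toeplitz-like matrix is $\mathcal R(\rho\mu(\epsilon))+O(\rho)$, for all sizes, separations and tolerances. Up to this error, the displacement rank and the tolerance enter only through the product $\rho\mu(\epsilon)$.

The additive term in the upper bound is small and explicit. The constant in the lower bound is large, and we have not tried to reduce it. Within the smaller class of Toeplitz matrices of even order, we have determined the worst case only up to a constant factor in $\epsilon$ and an additive constant; the exact factor remains open.

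## References

1. G. D. Anderson, M. K. Vamanamurthy and M. Vuorinen, *Conformal Invariants, Inequalities, and Quasiconformal Maps*, Wiley, 1997.
2. B. Beckermann and A. Gryson, *Extremal rational functions on symmetric discrete sets and superlinear convergence of the ADI method*, Constr. Approx., 32 (2010), pp. 393–428.
3. B. Beckermann, D. Kressner and H. Wilber, *Compression properties for large Toeplitz-like matrices*, arXiv:2502.09823, 2025.
4. B. Beckermann and A. Townsend, *Bounds on the singular values of matrices with displacement structure*, SIAM Rev., 61 (2019), pp. 319–344.
5. A. Borodin, *Duality of orthogonal polynomials on a finite set*, J. Stat. Phys., 109 (2002), pp. 1109–1120.
6. V. S. Buyarov and E. A. Rakhmanov, *Families of equilibrium measures in an external field on the real axis*, Sb. Math., 190 (1999), pp. 791–802.
7. S. Chandrasekaran, M. Gu, X. Sun, J. Xia and J. Zhu, *A superfast algorithm for Toeplitz systems of linear equations*, SIAM J. Matrix Anal. Appl., 29 (2007), pp. 1247–1266.
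8. L. Gomez, H. Huber and A. Mayeli, *Displacement structure and eigenvalue bounds for multiband prolate matrices*, arXiv:2610.32082, 2026.
9. S. Karnik, J. Romberg and M. A. Davenport, *Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences*, Appl. Comput. Harmon. Anal., 55 (2021), pp. 97–128.
10. A. Kulikov and M. Dam Larsen, *Sharp estimates for eigenvalues of localization operators with applications to area laws*, arXiv:2603.23832, 2026.
11. F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark, eds., *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
12. E. A. Rakhmanov, *Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable*, Sb. Math., 187 (1996), pp. 1213–1228.
13. E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
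14. R. Shah and J. Urschel, *On the exponential rate of the condition number of Fourier submatrices and Vandermonde matrices*, arXiv:2604.15135, 2026.
15. V. Totik, *Weighted Approximation with Varying Weight*, Lecture Notes in Math. 1569, Springer, 1994.
16. J. Xia, Y. Xi and M. Gu, *A superfast structured solver for Toeplitz linear systems via randomized sampling*, SIAM J. Matrix Anal. Appl., 33 (2012), pp. 837–858.
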